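\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Def}{\textbf}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Si}{\Sigma}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
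\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\lan}{\left\langle}
\newcommand{\ran}{\right\rangle}
\newcommand{\ral}{\xrightarrow}
\newcommand{\row}[2]{(#1\;\;\;#2)}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tw}{Tw}

\begin{document}

\title[Unrestricted Toda brackets and Adams differentials]
{Unrestricted Toda brackets and Adams differentials in triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen and Frankland described the Adams differential $d_r[x]$ in a triangulated category as a subset of the Toda bracket $\langle d_1,\ldots,d_1,x\rangle$, obtained by restricting the choices in its construction. We show that no restriction is needed if $x$ is paired with the augmentation of the resolution. For every $r$ and every injective class, stable or not, $d_r[x]$ can be read off from one full $(r+1)$-fold Toda bracket of primary operations and a cohomology class. For stable classes, we also give a necessary and sufficient condition for the bracket on $x$ alone to equal $d_r[x]$ for all $x$. Examples show that the resulting ranges under a sparseness assumption are sharp, that the bracket on $x$ alone can be an arbitrary set containing $d_r[x]$, and that the length and the objects used in our formula cannot be reduced.
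\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An injective class in a triangulated category $\cT$ gives an Adams spectral sequence for each pair of objects $X$ and $Y$ \cite{Christensen}. It is built from an Adams resolution of $Y$, which includes objects $Y=Y_0,Y_1,\ldots$, injective objects $I_s$, and maps $p_s\colon Y_s\to I_s$ and $\de_s\colon I_s\to\Si Y_{s+1}$. The first differential is composition with the primary operation $d_1=(\Si p_{s+1})\de_s$. One would like the higher differentials to be the Toda brackets of these operations:
\begin{equation}\label{eq:naive}
d_r[x]\overset{?}{=}\lan \Si^{r-1}d_1,\ldots,\Si d_1,d_1,x\ran .
\end{equation}
Here $x\in E_1^{s,t}$, and $d_r[x]\subseteq E_1^{s+r,t+r-1}$ is the set of all representatives of the differential.

Christensen and Frankland showed that \eqref{eq:naive} can fail already for $r=2$ \cite[Proposition A.1]{CF}. Their main result provides two substitutes. The first is the equality
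\[
d_r[x]=\lan \Si^{r-1}d_1,\ldots,\Si d_1,\Si p_{s+1},\de_s x\ran
\]
\cite[Theorem 6.1]{CF}. This is a full Toda bracket, but it passes through the object $\Si Y_{s+1}$, so it is not a bracket of cohomology operations. The second identifies $d_r[x]$ with a \emph{restricted} bracket, a subset of the right side of \eqref{eq:naive} in which the choices are prescribed by a sequence of octahedra \cite[Theorem 6.5]{CF}. This is a cohomology operation, but not a full bracket. They obtain both features at once when the resolution is $N$-sparse and $r\le N$, in which case \eqref{eq:naive} holds \cite[Theorem 7.8]{CF}.

This paper has two aims. The first is to obtain both features for all $r$, with no assumption on the injective class. The second is to decide exactly when \eqref{eq:naive} is true. The difficulty with \eqref{eq:naive} is that the maps $d_1$ only record the cohomology of $Y$, so the bracket mixes the Adams differential with other operations built on the same maps. The Adams differential is singled out among these operations by one property: it vanishes on the class $p_s$. This property can be tested inside a Toda bracket.

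\subsection*{Organization and main results}

Section~\ref{se:Adams} fixes notation for the Adams spectral sequence. In Section~\ref{se:towers}, we write a Toda bracket as a union of operations indexed by towers. Section~\ref{se:main} contains our main result, Theorem~\ref{th:main}, part of which reads as follows.

\begin{thm*}
For any injective class, any $r\ge2$, and any map $x\colon X\to I_s$, we have
\[
d_r[x]=\left\{\, z \;\middle|\; \row{z}{0}\in\lan \Si^{r-1}d_1,\ldots,\Si d_1,d_1,\row{x}{p_s}\ran \right\},
\]
where $\row{x}{p_s}\colon X\oplus Y_s\to I_s$ and the Toda bracket is unrestricted.
\end{thm*}

The injective class need not be stable under suspension, an extension anticipated in \cite[\S2]{CF}. When it is stable, we compute the whole bracket. The theorem is deduced from a comparison of $d_r$ with an arbitrary $r^{\text{th}}$ order operation, Theorem~\ref{th:compare}.

Section~\ref{se:criterion} settles the question \eqref{eq:naive}. Let $G^r=\cT(Y_s,\Si I_{s+r})$, which is the group $E_1^{r,r-1}$ in the Adams spectral sequence for self-maps of $Y_s$. Let $Z^r\subseteq G^r$ consist of the $d_1$-cycles, and let $B^r\subseteq Z^r$ consist of the elements killed by $d_1,\ldots,d_{r-1}$. The following is Theorem~\ref{th:criterion}.

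\begin{thm*}
Suppose that the injective class is stable, and fix $s\ge0$ and $n\ge2$.
\begin{enumerate}
\item Equation~\eqref{eq:naive} holds for all maps $x$ into $I_s$ and all $2\le r\le n$ if and only if $B^r=G^r$ for $2\le r\le n$.
\item The bracket in \eqref{eq:naive} equals $d_r[x]+\cT(I_s,\Si I_{s+r})\,x$ for all such $x$ and $r$ if and only if $B^r=Z^r$ for $2\le r<n$.
\end{enumerate}
\end{thm*}

In the $N$-sparse case, this recovers the range $r\le N$ and computes the bracket for $r=N+1$. Appendix~\ref{se:examples} shows that both ranges are sharp. For $r=N+1$ the bracket can be larger than $d_r[x]$, for $r=N+2$ it need not be a coset, and for $r\ge N+3$ it can be any non-empty subset of a finite $\F_2$-vector space, with $d_r[x]$ any one of its points.

Appendix~\ref{se:optimal} shows that the main theorem is optimal in two respects. For $s\ge1$, the brackets of length at most $r$ among $X,Y_0,\ldots,Y_s$ and the $I_j$ do not determine whether $d_r[x]$ vanishes. If $Y_s$ is left out, then neither do the brackets of length at most $r+1$.

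\subsection*{Related work}

The closest work is \cite{CF}, which extends Maunder's theorem on the classical Adams spectral sequence \cite{Maunder}. Proposition~\ref{pr:AdamsTower} below is \cite[Theorem 6.5]{CF} in the language of towers.

Fixing a higher operation by its value on a test class is an old device; see \cite{Adams}. In categories with mapping spaces, Baues--Jibladze \cite{BJ} and Baues--Blanc \cite{BB} compute Adams differentials from coherent null-homotopies on an \emph{augmented} resolution, so the augmentation plays a normalizing role there too. It is also known that an augmented injective resolution determines the Adams resolution up to isomorphism; see for instance \cite[\S5]{Wuthrich}. The view of a differential as the failure of a homomorphism to commute with higher structure is familiar from Bousfield's formula for $d_2$ \cite{Bousfield}.

Our towers are a form of Postnikov system. Obstruction theories for such systems and their maps appear in \cite[Appendix A]{BKS}, \cite[\S6]{MR} and \cite{OS}, and Sagave uses sparseness to control the indeterminacy of higher brackets \cite{Sagave}. The inductions in Theorem~\ref{th:compare} and Lemma~\ref{le:cohomology} follow that tradition, in which it is standard that the vanishing of suitable $\Ext$ groups is sufficient for uniqueness. Our contributions are the formula for the unrestricted bracket, the exact criteria including their necessity, and the examples.

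\section{The Adams spectral sequence}\label{se:Adams}

This section collects the definitions we need, with the conventions of \cite[\S2]{CF}.

An \Def{injective class} in a triangulated category $\cT$ consists of a class $\cI$ of objects, called \Def{injective}, and a class $\cN$ of maps. Each is required to be the largest class for which $\cT(f,K)=0$ for all $f\in\cN$ and $K\in\cI$, given the other. Moreover, every object must admit a map to an injective such that the map from the fiber lies in $\cN$. The class is \Def{stable} if $\cI$ is closed under $\Si$ and $\Si^{-1}$. We assume stability only where stated.

An \Def{Adams resolution} of $Y=Y_0$ is a sequence of distinguished triangles
\[
\Si^{-1}I_j\ral{\Si^{-1}\de_j}Y_{j+1}\ral{i_j}Y_j\ral{p_j}I_j \qquad (j\ge0)
\]
with $I_j\in\cI$ and $i_j\in\cN$. In particular, every map from $Y_j$ to an injective factors through $p_j$. Rotating four times and changing two signs shows that
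\begin{equation}\label{eq:rotated}
\Si Y_{j+1}\ral{\Si i_j}\Si Y_j\ral{\Si p_j}\Si I_j\ral{\Si\de_j}\Si^2Y_{j+1}
\end{equation}
is distinguished. We write $d_1=(\Si p_{j+1})\de_j\colon I_j\to\Si I_{j+1}$. If the class is stable and $K$ is injective, then $p_0$ and the suspensions of $d_1$ induce an exact sequence
\begin{equation}\label{eq:exact}
\cdots\to\cT(\Si^2I_2,K)\to\cT(\Si I_1,K)\to\cT(I_0,K)\to\cT(Y,K)\to0.
\end{equation}

The Adams spectral sequence has $E_1^{s,t}=\cT(\Si^{t-s}X,I_s)$. Since $X$ is arbitrary, we absorb the suspension into $X$. For $x\colon X\to I_s$ and $r\ge2$, put
\[
d_r[x]=\left\{(\Si p_{s+r})v \;\middle|\; v\colon X\to\Si Y_{s+r},\ \ \Si(i_{s+1}\cdots i_{s+r-1})\,v=\de_sx\right\}\subseteq\cT(X,\Si I_{s+r}).
\]
This set is non-empty exactly when $x$ survives to $E_r$. In that case it is the set of representatives of the differential, and is a coset of the subgroup $d_r[0]$. It contains $0$ exactly when $x$ survives to $E_{r+1}$. Since $\de_sp_s=0$, we always have $0\in d_r[p_s]$.

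\begin{convention}
We identify $\cT(A,B)$ with $\cT(\Si^nA,\Si^nB)$ using $\Si^n$. The triangles with $j\ge s$ form an Adams resolution of $Y_s$, and $d_r[x]$ depends only on them. In the proofs of Sections~\ref{se:main} and~\ref{se:criterion}, we therefore take $s=0$.
\end{convention}

\section{Toda brackets and towers}\label{se:towers}

In this section, we sort the choices in a Toda bracket into those that involve the rightmost map and those that do not.

\begin{defn}
Let $\te_j\colon K_{j-1}\to\Si K_j$ be maps, for $1\le j\le r$. A \Def{tower of order $r$} on $(\te_j)$ is a diagram
\[
\xymatrix@C=2.4pc{
K_0\ar@{=}[d]^{a_0} & K_1\ar[d]^{a_1} & & K_{r-1}\ar[d]^{a_{r-1}}\\
W_0\ar[d]^{k_1} & W_1\ar[l]_{q_1}\ar[d]^{k_2} & \cdots\ar[l]_{q_2} & W_{r-1}\ar[l]_-{q_{r-1}}\ar[d]^{k_r}\\
\Si K_1 & \Si K_2 & & \Si K_r
}
\]
in which $k_ja_{j-1}=\te_j$ for $1\le j\le r$, and the triangles
\[
W_j\ral{q_j}W_{j-1}\ral{k_j}\Si K_j\ral{\Si a_j}\Si W_j
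\]
are distinguished for $1\le j<r$. Write $\pi_j=q_1\cdots q_j\colon W_j\to K_0$, with $\pi_0=1$. The \Def{operation} of the tower sends $x\colon X\to K_0$ to the possibly empty set
\[
\Phi_W(x)=\{k_ry\mid y\colon X\to W_{r-1},\ \pi_{r-1}y=x\}\subseteq\cT(X,\Si K_r).
\]
We write $W|j$ for the truncation of $W$ to order $j\le r$.
\end{defn}

When the $K_j$ are injective, $\Phi_W$ is an $r^{\text{th}}$ order cohomology operation. Lifts out of a direct sum can be chosen separately on the summands, so
\begin{equation}\label{eq:sum}
\Phi_W\row{x}{x'}=\{\row{z}{z'}\mid z\in\Phi_W(x),\ z'\in\Phi_W(x')\}.
\end{equation}
Consecutive maps in a distinguished triangle compose to zero, which gives
\begin{equation}\label{eq:zero}
\pi_ja_j=0\quad\text{and}\quad(\Si\te_{j+1})k_j=0\qquad\text{for }1\le j<r.
\end{equation}
Conversely, if $\te_{r+1}\colon K_r\to\Si K_{r+1}$ satisfies $(\Si\te_{r+1})k_r=0$, then $\Si\te_{r+1}$ extends over the cofiber of $k_r$, so $W$ extends to order $r+1$.

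\begin{lem}\label{le:union}
For any $x\colon X\to K_0$, we have
\[
\lan\Si^{r-1}\te_r,\ldots,\Si\te_2,\te_1,x\ran=\bigcup_W\Phi_W(x),
\]
where $W$ runs over the towers of order $r$ on $(\te_j)$.
\end{lem}

\begin{proof}
The Toda family $\mathrm{T}(f_3,f_2,f_1)$ consists of the pairs $(\beta,\Si\alpha)$ obtained by choosing a distinguished triangle $(q,f_2,c)$ and maps with $q\alpha=f_1$ and $\beta c=f_3$ \cite[Definition 5.1]{CF}. We use two facts. First, if one repeatedly replaces the three rightmost of $r+1$ maps by a member of their Toda family and composes the final pair, the resulting set is $(-1)^{1+\cdots+(r-2)}$ times the Toda bracket \cite[Theorem 5.11]{CF}. Second, suspending all three maps suspends the pairs in the family and negates their second entries \cite[Lemma 5.12]{CF}.

Start with $k_1=\te_1$ and $y_0=x$. Given $k_j$ and $y_{j-1}\colon X\to W_{j-1}$, the family $\mathrm{T}(\Si\te_{j+1},k_j,y_{j-1})$ consists of the pairs $(\Si k_{j+1},\Si y_j)$ given by an extension of the tower to order $j+1$ and a lift $y_j$ of $y_{j-1}$ through $q_j$. The $j^{\text{th}}$ step of the computation applies this to the $(j-1)$-fold suspension, and so contributes the sign $(-1)^{j-1}$. After $r-1$ steps, we obtain the composites $k_ry_{r-1}$ multiplied by $(-1)^{1+\cdots+(r-2)}$. This cancels the sign in the first fact.
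\end{proof}

\begin{lem}\label{le:translate}
Let $W$ have order $r\ge2$, and let $\phi\colon K_0\to\Si K_r$. Replacing $k_r$ by $k_r+\phi\pi_{r-1}$ gives a tower $W^\phi$ on the same maps, with
\[
\Phi_{W^\phi}(x)=\Phi_W(x)+\phi x.
\]
The bracket in Lemma~\ref{le:union} is invariant under translation by $\cT(K_0,\Si K_r)\,x+\te_r\,\cT(X,K_{r-1})$.
\end{lem}

\begin{proof}
The first claim follows from $\pi_{r-1}a_{r-1}=0$. For the second, we may also add $a_{r-1}\psi$ to a lift of $x$, for any $\psi\colon X\to K_{r-1}$. This adds $\te_r\psi$ to the value.
\end{proof}

\begin{nota}
Given an Adams resolution and $s\ge0$, a \Def{$d_1$-tower} of order $r$ is a tower on the maps $d_1\colon I_{s+j-1}\to\Si I_{s+j}$, for $1\le j\le r$. For any map $x$ into $I_s$, we abbreviate
\[
T_r(x)=\lan\Si^{r-1}d_1,\ldots,\Si d_1,d_1,x\ran .
\]
\end{nota}

\section{Unrestricted brackets determine \texorpdfstring{$d_r$}{dr}}\label{se:main}

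Here we construct a tower whose operation is $d_r$, compare it with all other towers of injectives, and deduce the main theorem. Fix an Adams resolution of $Y$, and take $s=0$.

\begin{prop}\label{pr:AdamsTower}
There is a $d_1$-tower $A$ of infinite order, together with maps
\[
Y\ral{e_j}A_j\ral{b_j}\Si Y_{j+1}
\]
that are consecutive in a distinguished triangle, such that $e_0=p_0$, $b_0=\de_0$, and
\[
k_{j+1}=(\Si p_{j+1})b_j,\qquad b_ja_j=\de_j,\qquad q_je_j=e_{j-1},\qquad(\Si i_j)b_j=b_{j-1}q_j.
\]
For every $r\ge2$ and $x\colon X\to I_0$, we have $\Phi_{A|r}(x)=d_r[x]$.
\end{prop}

\begin{proof}
Start with $A_0=I_0$. Given $e_{j-1}$ and $b_{j-1}$, set $k_j=(\Si p_j)b_{j-1}$ and choose a distinguished triangle $(q_j,k_j,\Si a_j)$. The fibers of $b_{j-1}$, $k_j$ and $\Si p_j$ are $Y$, $A_j$ and $\Si Y_{j+1}$. The octahedral axiom, applied to this composite and the triangle \eqref{eq:rotated}, provides $e_j$ and $b_j$ with the stated properties. Since $k_{j+1}a_j=(\Si p_{j+1})\de_j=d_1$, we obtain a $d_1$-tower.

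If $y\colon X\to A_{r-1}$ lifts $x$, then $v=b_{r-1}y$ lifts $\de_0x$, and $k_ry=(\Si p_r)v$. It remains to see that every lift $v$ arises in this way. By induction, it suffices to take $y\colon X\to A_{j-1}$ and $v\colon X\to\Si Y_{j+1}$ with $b_{j-1}y=(\Si i_j)v$, and to find a map to $A_j$ inducing both. We have $k_jy=\Si(p_ji_j)v=0$, so $y=q_jy'$ for some $y'$. Then $(\Si i_j)(v-b_jy')=0$, so $v-b_jy'=\de_jc$ for some $c$. The map $y'+a_jc$ is as required.
\end{proof}

Note that $\pi_je_j=p_0$ and $k_{j+1}e_j=0$. The next lemma is the reason that the augmentation removes all ambiguity.

\begin{lem}\label{le:detect}
Let $K$ be injective. A map $\ep\colon A_j\to\Si K$ with $\ep e_j=0$ and $\ep a_j=0$ is zero.
\end{lem}

\begin{proof}
The first equation gives $\ep=\psi b_j$ for some $\psi$, and the second gives $\psi\de_j=0$. Hence $\psi=\Si(\psi'i_j)$ for some $\psi'\colon Y_j\to K$. This is zero because $i_j\in\cN$.
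\end{proof}

When $A$ and another tower $W$ appear together, we put primes on the structure maps of $W$.

\begin{thm}\label{th:compare}
Let $W$ be a tower of order $r\ge2$ on maps $\te_j\colon K_{j-1}\to\Si K_j$, with all $K_j$ injective. Let $u_j\colon I_j\to K_j$, for $0\le j\le r$, satisfy $(\Si u_j)d_1=\te_ju_{j-1}$ for $j\ge1$. Suppose that $\phi\colon I_0\to\Si K_r$ satisfies $\phi p_0\in\Phi_W(u_0p_0)$. Then for every $x\colon X\to I_0$,
\[
(\Si u_r)\,d_r[x]+\phi x\subseteq\Phi_W(u_0x).
\]
Equality holds if $u_0,\ldots,u_{r-1}$ are isomorphisms.
\end{thm}

\begin{proof}
Choose a lift $y_{r-1}\colon Y\to W_{r-1}$ of $u_0p_0$ with $k'_ry_{r-1}=\phi p_0$, and let $y_j\colon Y\to W_j$ be its projections. We construct maps $g_j\colon A_j\to W_j$ for $0\le j<r$, starting from $g_0=u_0$, such that
\begin{equation}\label{eq:g}
g_je_j=y_j,\qquad g_ja_j=a'_ju_j,\qquad q'_jg_j=g_{j-1}q_j.
\end{equation}

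Suppose that $g_{j-1}$ is given, with $1\le j<r$. The maps $k'_jg_{j-1}$ and $(\Si u_j)k_j$ both vanish on $e_{j-1}$, the former because $y_{j-1}$ lifts to $W_j$. Their composites with $a_{j-1}$ are $\te_ju_{j-1}$ and $(\Si u_j)d_1$, which agree. By Lemma~\ref{le:detect}, the two maps are equal. Thus there is a morphism of distinguished triangles
\[
\xymatrix@C=3pc{
A_j\ar[r]^-{q_j}\ar@{-->}[d]^{g} & A_{j-1}\ar[r]^-{k_j}\ar[d]^{g_{j-1}} & \Si I_j\ar[r]^-{\Si a_j}\ar[d]^{\Si u_j} & \Si A_j\ar@{-->}[d]^{\Si g}\\
W_j\ar[r]^-{q'_j} & W_{j-1}\ar[r]^-{k'_j} & \Si K_j\ar[r]^-{\Si a'_j} & \Si W_j.
}
\]
The map $g$ satisfies the last two equations in \eqref{eq:g}. The difference $y_j-ge_j$ is killed by $q'_j$, so it factors through $a'_j$. Since $K_j$ is injective, it has the form $a'_j\chi p_0$ for some $\chi\colon I_0\to K_j$. Put $g_j=g+a'_j\chi\pi_j$. The first equation now holds, and the other two still hold because $\pi_ja_j=0$ and $q'_ja'_j=0$.

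At the top of the tower, we claim that
\[
k'_rg_{r-1}=(\Si u_r)k_r+\phi\pi_{r-1}.
\]
Both sides give $\phi p_0$ on $e_{r-1}$ and $\te_ru_{r-1}$ on $a_{r-1}$, so this follows from Lemma~\ref{le:detect}. If $y\colon X\to A_{r-1}$ lifts $x$, then $g_{r-1}y$ lifts $u_0x$, and its value is $(\Si u_r)k_ry+\phi x$. Proposition~\ref{pr:AdamsTower} now gives the inclusion.

If $u_0,\ldots,u_{r-1}$ are isomorphisms, then so is each $g_j$, by the five lemma. In that case every lift of $u_0x$ has the form $g_{r-1}y$ for a lift $y$ of $x$.
\end{proof}

We now state the main result, for an arbitrary filtration $s$.

\begin{thm}\label{th:main}
Consider an Adams resolution with respect to any injective class, and let $r\ge2$ and $s\ge0$.
\begin{enumerate}
\item A $d_1$-tower $W$ of order $r$ satisfies $\Phi_W(x)=d_r[x]$ for all maps $x$ into $I_s$ if and only if $0\in\Phi_W(p_s)$.
\item For every $x\colon X\to I_s$, we have
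\[
d_r[x]=\left\{\, z \;\middle|\; \row{z}{0}\in\lan \Si^{r-1}d_1,\ldots,\Si d_1,d_1,\row{x}{p_s}\ran \right\}.
\]
\item If the injective class is stable, then the bracket in \textup{(2)} equals
\[
\left\{\row{z+\phi x}{\phi p_s} \;\middle|\; z\in d_r[x],\ \phi\in\cT(I_s,\Si I_{s+r})\right\}.
\]
In particular, it is non-empty if and only if $x$ survives to $E_r$, and it is then a coset.
\end{enumerate}
\end{thm}

\begin{proof}
Taking each $u_j$ to be the identity in Theorem~\ref{th:compare}, we see that every $d_1$-tower $W$ of order $r$ satisfies
\begin{equation}\label{eq:key}
\phi p_0\in\Phi_W(p_0)\quad\Longrightarrow\quad\Phi_W(x)=d_r[x]+\phi x\ \text{ for all }x.
\end{equation}
Part (1) follows from the case $\phi=0$ and the fact that $0\in d_r[p_0]$.

Fix $\phi$. By Lemma~\ref{le:union} and \eqref{eq:sum}, the row $\row{z+\phi x}{\phi p_0}$ lies in the bracket exactly when some $W$ has $z+\phi x\in\Phi_W(x)$ and $\phi p_0\in\Phi_W(p_0)$. By \eqref{eq:key}, this forces $z\in d_r[x]$. Conversely, if $z\in d_r[x]$, then $W=(A|r)^\phi$ has both properties. Taking $\phi=0$ proves (2). In the stable case, $\Si I_r$ is injective, so every map $Y\to\Si I_r$ has the form $\phi p_0$. This proves (3).
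\end{proof}

Suppose that the class is stable and $d_1x=0$. By \eqref{eq:exact}, the rule $x^\sharp(\phi p_s)=\phi x$ defines homomorphisms $x^\sharp\colon\cT(Y_s,K)\to\cT(X,K)$, natural in the injective $K$. Part (3) says that \emph{every} element $\row{z}{w}$ of the bracket yields a representative $z-x^\sharp w$ of the differential. The comparison theorem also shows that $d_r$ is universal among operations of its order, in the following sense.

\begin{cor}
Suppose that the class is stable, $d_1x=0$, and $r\ge2$. Then $x$ survives to $E_{r+1}$ if and only if
\[
x^\sharp\,\Phi_W(u)\subseteq\Phi_W(x^\sharp u)
\]
for every tower $W$ of order $r$ with all $K_j$ injective and every $u\colon Y_s\to K_0$.
\end{cor}

\begin{proof}
The inclusion for $W=A|r$ and $u=p_0$ gives $0\in d_r[x]$. Conversely, suppose that $0\in d_r[x]$, and let $\phi p_0\in\Phi_W(u)$. Then $\te_1u=0$, and $(\Si\te_{j+1})\te_j=0$ by \eqref{eq:zero}. Using \eqref{eq:exact}, we find successively maps $u_j$ as in Theorem~\ref{th:compare} with $u_0p_0=u$. That theorem gives $\phi x\in\Phi_W(u_0x)$.
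\end{proof}

\begin{rem}
Toda brackets in $\cT$ and in its opposite agree up to suspension \cite[Corollary 5.13]{CF}. Hence all of our results have duals for projective classes, with the rows replaced by columns.
\end{rem}

\section{When the bracket on \texorpdfstring{$x$}{x} alone suffices}\label{se:criterion}

In this section, we determine when $p_s$ can be omitted from Theorem~\ref{th:main}. The injective class is assumed to be stable. Subsection~\ref{ss:criteria} gives the criteria, and Subsection~\ref{ss:sparse} applies them.

\subsection{Exact criteria}\label{ss:criteria}

By Lemma~\ref{le:translate} and Proposition~\ref{pr:AdamsTower}, there are always inclusions
\begin{equation}\label{eq:inclusions}
d_r[x]\subseteq d_r[x]+\cT(I_s,\Si I_{s+r})\,x\subseteq T_r(x).
\end{equation}
Below, ``for all $x$'' refers to all maps into $I_s$, from all objects. If $x$ does not survive to $E_r$, an equality in \eqref{eq:inclusions} asserts that both sets are empty.

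\begin{nota}
For $r\ge2$, put
\[
G^r=\cT(Y_s,\Si I_{s+r}),\qquad Z^r=\{w\in G^r\mid(\Si d_1)w=0\},\qquad B^r=d_r[p_s].
\]
Since $\de_sp_s=0$, the set $B^r$ is the subgroup $d_r[0]$ of elements killed by $d_1,\ldots,d_{r-1}$. The group $Z^r/B^r$ is a quotient of $\Ext_{\cI}^{r,r-1}(Y_s,Y_s)$, the $E_2$ term for self-maps of $Y_s$, and is equal to it when $r=2$.
\end{nota}

\begin{lem}\label{le:cohomology}
Take $s=0$. Let $W$ be a $d_1$-tower of order $r$, let $0\le j<r$, and let $K$ be injective.
\begin{enumerate}
\item Every map $W_j\to K$ has the form $\psi k_{j+1}+\chi\pi_j$.
\item If $\chi\colon I_0\to K$ satisfies $\chi\pi_j=0$, then $\chi p_0=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are clear for $j=0$, and we use induction on $j$.

(1) Let $\ep\colon W_j\to K$. Since $(\Si a_j)d_1=(\Si a_j)k_ja_{j-1}=0$, exactness of \eqref{eq:exact} gives $\ep a_j=\psi d_1$ for some $\psi$. Then $\ep-\psi k_{j+1}$ vanishes on $a_j$, so it equals $\ep'q_j$ for some $\ep'$. By induction, $\ep'=\psi'k_j+\chi\pi_{j-1}$, and thus $\ep'q_j=\chi\pi_j$.

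(2) We have $\chi\pi_{j-1}=\psi k_j$ for some $\psi$. If $j=1$, then $\chi p_0=\psi d_1p_0=0$. If $j\ge2$, composing with $a_{j-1}$ gives $\psi d_1=0$, so $\psi$ factors through $\Si d_1$. Then $\psi k_j=0$ by \eqref{eq:zero}, and the induction hypothesis applies.
\end{proof}

We first treat a single value of $r$.

\begin{prop}\label{pr:single}
For fixed $r\ge2$ and $s\ge0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T_r(x)=d_r[x]+\cT(I_s,\Si I_{s+r})\,x$ for all $x$.
\item[(b)] $\Phi_W(p_s)$ is non-empty for every $d_1$-tower $W$ of order $r$.
\end{enumerate}
Moreover, $T_r(x)=d_r[x]$ for all $x$ if and only if these conditions hold and $B^r=G^r$.
\end{prop}

\begin{proof}
Every element of $G^r$ has the form $\phi p_0$, so (b) implies (a) by \eqref{eq:key} and \eqref{eq:inclusions}.

Assume (a), and let $W$ be a $d_1$-tower of order $r$. We omit the subscript $r-1$ from $\pi$, $a$, $e$ and their primed versions. Lifting $\pi'\colon W_{r-1}\to I_0$ to the identity shows that $k'_r\in T_r(\pi')$. By (a) and Proposition~\ref{pr:AdamsTower}, there are maps $g\colon W_{r-1}\to A_{r-1}$ and $\phi$ with
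\[
\pi g=\pi',\qquad k_rg+\phi\pi'=k'_r.
\]
We claim that $g^*\colon\cT(A_{r-1},K)\to\cT(W_{r-1},K)$ is bijective for every injective $K$. Both $\pi'$ and $k'_r$ factor through $g$, so $g^*$ is surjective by Lemma~\ref{le:cohomology}(1).

For injectivity, suppose that $\ep g=0$, and write $\ep=\psi k_r+\chi\pi$ using the same lemma. Composing $\ep g$ with $a'$ gives $\psi d_1=0$. Thus $\psi k_r$ vanishes on $a$ and on $e$, and is zero by Lemma~\ref{le:detect}. Now $\chi\pi'=\ep g=0$, so $\chi p_0=0$ by Lemma~\ref{le:cohomology}(2). Hence $\ep=\chi\pi$ also vanishes on $e$ and on $a$, and is zero. This proves the claim.

By stability and the five lemma, $g^*$ is bijective for every $K$ in the triangulated subcategory generated by the injectives. That subcategory contains the source and target of $g$, so $g$ is an isomorphism by the Yoneda lemma. The map $g^{-1}e$ lifts $p_0$ to $W_{r-1}$, proving (b).

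Finally, \eqref{eq:inclusions} shows that
\begin{equation}\label{eq:all}
T_r(p_0)=G^r.
\end{equation}
So if $T_r(x)=d_r[x]$ for all $x$, then $B^r=G^r$, and (a) holds by \eqref{eq:inclusions}. Conversely, assume (b) and $B^r=G^r$. By \eqref{eq:key}, each $\Phi_W(p_0)$ is a coset of $B^r$, so it contains $0$. Now apply Theorem~\ref{th:main}(1).
\end{proof}

Over a range of values of $r$, the towers can be eliminated from the criterion.

\begin{thm}\label{th:criterion}
Fix $s\ge0$ and $n\ge2$.
\begin{enumerate}
\item We have $T_r(x)=d_r[x]$ for all $x$ and all $2\le r\le n$ if and only if $B^r=G^r$ for $2\le r\le n$. It suffices to check these equalities for the single permanent cycle $x=p_s$.
\item We have $T_r(x)=d_r[x]+\cT(I_s,\Si I_{s+r})\,x$ for all $x$ and all $2\le r\le n$ if and only if $B^r=Z^r$ for $2\le r<n$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2). Suppose that $B^j=Z^j$ for $2\le j<n$, and let $W$ be a $d_1$-tower of order $r$, with $2\le r\le n$. By Proposition~\ref{pr:single}, it is enough to lift $p_0$ to $W_{r-1}$. It lifts to $W_1$, since $d_1p_0=0$. Suppose that it lifts to $W_{j-1}$, where $2\le j<r$, and choose $w\in\Phi_{W|j}(p_0)$. Then $w\in Z^j$ by \eqref{eq:zero}, and $\Phi_{W|j}(p_0)=B^j+w$ by \eqref{eq:key}. This coset contains $0$, so $p_0$ lifts to $W_j$.

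Conversely, assume the equalities for $2\le r\le n$. Let $2\le j<n$ and $w=\phi p_0\in Z^j$. The top map $k_j+\phi\pi_{j-1}$ of the tower $(A|j)^\phi$ satisfies
\[
(\Si d_1)(k_j+\phi\pi_{j-1})=0
\]
by Lemma~\ref{le:detect}, since the composites of the left side with $e_{j-1}$ and $a_{j-1}$ are $(\Si d_1)w=0$ and $(\Si d_1)d_1=0$. So this tower extends to a $d_1$-tower $W$ of order $j+1\le n$. By Proposition~\ref{pr:single}, $p_0$ lifts to $W_j$. Therefore $0\in\Phi_{W|j}(p_0)=B^j+w$, and $w\in B^j$.

For (1), Equation~\eqref{eq:all} shows that $T_r(p_0)=d_r[p_0]$ is equivalent to $B^r=G^r$. If this holds for $2\le r\le n$, then also $B^r=Z^r$ in that range. Part (2) and the last statement of Proposition~\ref{pr:single} then give $T_r(x)=d_r[x]$ for all $x$.
\end{proof}

\subsection{Sparse rings and examples}\label{ss:sparse}

Suppose that $\cT$ has products, and let $\cI_E$ be the injective class of retracts of products of suspensions of an object $E$. Write $E^nX=\cT(X,\Si^nE)$. A graded group is \Def{$N$-sparse} if it vanishes in degrees not divisible by $N$. We call an $\cI_E$-Adams resolution \Def{$N$-sparse} if $E^*E$ and all the groups $E^*(\Si^jI_j)$ are $N$-sparse. For $N\ge2$, these are the hypotheses of \cite[Theorem 7.8]{CF}, which is the first assertion below.

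\begin{cor}\label{co:sparse}
For an $N$-sparse resolution and any $x\colon X\to I_s$, we have $T_r(x)=d_r[x]$ for $2\le r\le N$, and
\[
T_{N+1}(x)=d_{N+1}[x]+\cT(I_s,\Si I_{s+N+1})\,x.
\]
\end{cor}

\begin{proof}
If $K$ is injective and both $E^*K$ and $E^*V$ are $N$-sparse, then $\cT(V,\Si^tK)=0$ unless $N$ divides $t$ \cite[Lemma 7.4]{CF}. This applies to $K=\Si^{s+r}I_{s+r}$ and $V=\Si^sY_s$, whose cohomology is a quotient of $E^*(\Si^sI_s)$. Taking $t=1-r$ gives $G^r=0$ for $2\le r\le N$. Apply Theorem~\ref{th:criterion}.
\end{proof}

The additional case matters when $E^*X$ is also $N$-sparse. Then $d_2,\ldots,d_N$ vanish for degree reasons, and $d_{N+1}$ is the first higher differential that can be non-zero.

\begin{ex}
Sparseness is not necessary. In the minimal mod $p$ Adams resolution of the sphere spectrum, every $I_r$ is connective. For $s=0$, we thus have $G^r=\pi_{-1}I_r=0$ for all $r$. So \eqref{eq:naive} holds for every $r$, every spectrum $X$, and every $x\in H^0(X;\F_p)$.
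\end{ex}

\begin{ex}
At the other extreme, take any classical mod $p$ Adams resolution, and let $x\colon S^n\to I_s$ be a non-zero map that survives to $E_r$. Then $x$ is surjective on mod $p$ cohomology, so every map from $S^n$ to an injective factors through it. By \eqref{eq:inclusions}, $T_r(x)$ is the whole group $\cT(S^n,\Si I_{s+r})$ and carries no information about $d_r[x]$. The bracket $T_r\row{x}{p_s}$ still determines $d_r[x]$ exactly.
\end{ex}

\appendix

\section{Computations with twisted complexes}\label{se:examples}

The purpose of this appendix is to show what can happen outside the ranges of Corollary~\ref{co:sparse}.

\begin{thm}\label{th:arbitrary}
Let $N\ge1$. In each of the following cases, there is an $N$-sparse Adams resolution and a map $x\colon X\to I_0$ with the stated properties.
\begin{enumerate}
\item For $r=N+1$: $d_r[x]=\{0\}$, and $T_r(x)$ has two elements.
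\item For $r=N+2$: $d_r[x]=\{0\}$, and $T_r(x)$ is a three-element subset of $\F_2^2$, hence not a coset.
\item For $r\ge N+3$, any finite $\F_2$-vector space $V$, and any $v_0\in S\subseteq V$:
\[
\cT(X,\Si I_r)=V,\qquad d_r[x]=\{v_0\},\qquad T_r(x)=S.
\]
\end{enumerate}
\end{thm}

We use strictly unital $A_\infty$-categories over $\F_2$, so there are no signs. The operation $m_n$ has degree $2-n$, and its arguments are written in the order of composition. We refer to \cite[\S\S2--3]{Seidel} for the following facts. A twisted complex over $\cA$ is a finite sum of shifts of objects, with a strictly triangular matrix $D$ of degree $1$ such that $\sum_nm_n(D,\ldots,D)=0$. Twisted complexes form an $A_\infty$-category $\Tw\cA$, whose operations $\tilde m_n$ are obtained by inserting the twisting matrices into the operations of $\cA$ in all possible ways. The category $H^0\Tw\cA$ is triangulated. The fiber of a map $W\to\Si K$ represented by a cocycle $k$ is $W\oplus K$, with $k$ added to the twisting matrix.

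We let $\cT$ be the opposite of the derived category of left $\cA$-modules. It has products, and the Yoneda embedding makes $H^0\Tw\cA$ a full triangulated subcategory, in which all computations take place.

The next lemma is a form of the well-known agreement between Toda brackets and Massey products; compare \cite[Theorem 4.2.6]{JM}.

\begin{lem}\label{le:systems}
Let $X,K_0,\ldots,K_r$ be twisted complexes, with maps $x\colon X\to K_0$ and $\te_j\colon K_{j-1}\to\Si K_j$. Consider matrices $D=(D_{ji})_{i<j}$, with $D_{ji}\in\hom^1(K_i,K_j)$, such that $D_{j,j-1}$ represents $\te_j$ and $\sum_n\tilde m_n(D,\ldots,D)=0$. Each such $D$ determines a tower $W(D)$, and every tower on $(\te_j)$ is isomorphic to one of these.

The set $\Phi_{W(D)}(x)$ consists of the classes of the $K_r$-components of
\begin{equation}\label{eq:value}
\sum_{n\ge1}\tilde m_n(D,\ldots,D,c),
\end{equation}
where $c=(c_j)\in\bigoplus_{j<r}\hom^0(X,K_j)$ is such that $c_0$ represents $x$ and the other components of \eqref{eq:value} vanish.
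\end{lem}

\begin{proof}
Given $D$, let $W_j$ be $K_0\oplus\cdots\oplus K_j$, with the corresponding part of $D$ added to the twisting matrix. Let $q_j$ be the projection, $a_j$ the inclusion, and $k_j$ the class of the cocycle $(D_{ji})_{i<j}$. This is a tower.

Conversely, suppose that a tower has this form up to $W_{j-1}$. Represent $k_j$ by a cocycle and call its components $D_{ji}$. If $j<r$, the triangle on $k_j$ is isomorphic to the standard one by an isomorphism that is the identity on $W_{j-1}$ and $\Si K_j$. This continues the induction. Finally, the conditions on $c$ say that it is a cocycle in $\hom^0(X,W_{r-1})$ lifting $x$, and the last component of \eqref{eq:value} represents its composite with $k_r$.
\end{proof}

\subsection*{The construction}

Fix $N\ge1$ and $L\ge N+1$, and finite-dimensional vector spaces $U$, $P=\bigoplus_{j=0}^LP_j$ and $Q=\bigoplus_{j=0}^LQ_j$. Fix also a linear map $\alpha\colon P\to Q$ and a bilinear map $\beta\colon U\times P\to Q$ with
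\[
\alpha(P_j)\subseteq\bigoplus_{l>j}Q_l,\qquad\beta(U,P_j)\subseteq\bigoplus_{l>j+N}Q_l.
\]
Let $\cA$ have objects $X,Y,I_0,\ldots,I_L$. Apart from the spans of the identities, its non-zero morphism spaces are among the following, where $Ud$ and $Up$ are copies of $U$:
\[
\begin{array}{ll@{\qquad\quad}ll}
\hom(I_j,I_{j+1})=\F_2d & \text{in degree }1, & \hom(Y,I_0)=\F_2p & \text{in degree }0,\\
\hom(I_j,I_{j+N+1})=U & \text{in degree }1, & \hom(Y,I_{N+1})=Up & \text{in degree }1,\\
\hom(I_j,I_{j+N+2})=Ud & \text{in degree }2, & \hom(X,I_j)=P_j\oplus Q_j & \text{in degrees }0,1.
\end{array}
\]
For $\om\in U$ and $c\in P_j$, define
\begin{gather*}
m_2(\om,d)=m_2(d,\om)=\om d,\qquad m_2(\om,p)=\om p,\\
m_{n+1}(d,\ldots,d,c)=\alpha(c)_{j+n}\quad(n\ge1),\\
m_{n+2}(\om,d,\ldots,d,c)=\beta(\om,c)_{j+n+N+1}\quad(n\ge0),
\end{gather*}
where the subscripts on the right denote components in $Q$. The identities are strict units, and all other operations are zero. On arguments from the displayed morphism spaces, every operation takes values in $Ud$, $Up$ or $Q$, and vanishes if an argument lies in one of those three spaces. So every term of the $A_\infty$ relations vanishes on such arguments, and $\cA$ is an $A_\infty$-category.

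Put $E=\bigoplus_j\Si^jI_j$. Then $E^*E$ is concentrated in degrees $0$ and $-N$, and so are its summands $E^*(\Si^jI_j)$. Set $I_j=0$ for $j>L$, and let
\[
Y_j=Y\oplus\Si^{-1}I_0\oplus\cdots\oplus\Si^{-1}I_{j-1},
\]
twisted by $p$ and the maps $d$. Let $p_0=p$, and for $j\ge1$ let $p_j\colon Y_j\to I_j$ be $d$ on the last summand. Then $Y_{j+1}$ is the fiber of $p_j$, the map $\de_j$ is the inclusion of the last summand, and $(\Si p_{j+1})\de_j=d$.

For each $m$, precomposition with $d$ and $p$ gives a complex
\[
0\to\hom(I_L,I_m)\to\cdots\to\hom(I_0,I_m)\to\hom(Y,I_m)\to0.
\]
It is exact: the identity maps to $d$ or $p$, and the copy of $U$, if present, maps isomorphically to $Ud$ or $Up$. The complex $\hom(Y_j,I_m)$ is the part to the right of $\hom(I_j,I_m)$. Hence every map from $Y_j$ to a suspension of $I_m$ factors through $p_j$. We have therefore built an $N$-sparse $\cI_E$-Adams resolution of $Y$, with $d_1=d$. As in \cite{CF}, no convergence is required of the spectral sequence.

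\begin{proof}[Proof of Theorem~\ref{th:arbitrary}]
Take $L=r$, $P_0=\F_2x$, and $P_j=0$ for $j\ge2$. We apply Lemma~\ref{le:systems} to the $d_1$-towers. For degree reasons, the entries of $D$ are the maps $d$ and elements $\om_j\in U=\hom(I_j,I_{j+N+1})$. The equation for $D$ says that $\om_{j+1}d+\om_jd=0$, so the $\om_j$ all equal a single $\om\in U$, which is arbitrary. We have $c=x+b$ with $b\in P_1$, and \eqref{eq:value} becomes
\[
F(\om,b)=\alpha(x+b)+\beta(\om,x+b)\in Q.
\]
For $\om=0$, the choice $c=p$ shows that $0\in\Phi_{W(D)}(p_0)$, so this tower computes $d_r$ by Theorem~\ref{th:main}(1). Thus, as subsets of $\cT(X,\Si I_r)=Q_r$,
\[
T_r(x)=F(U\times P_1)\cap Q_r,\qquad d_r[x]=F(\{0\}\times P_1)\cap Q_r.
\]
It remains to choose the data. In each case, the formula for $F$ determines $\alpha$ and $\beta$, and these satisfy the required conditions on indices. The spaces $Q_j$ not mentioned are zero.

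(1) Take $U=Q_r=\F_2$, $P_1=0$, and $F(\om,0)=\om$.

(2) Take $U=P_1=\F_2$, $Q_r=\F_2^2$, and $F(\om,b)=(\om,\om b)$. The image is $\{(0,0),(1,0),(1,1)\}$.

(3) Write $S=\{v_0,\ldots,v_m\}$. Take $U=P_1=\F_2^m$, $Q_{N+2}=\F_2^m\oplus\F_2^{m(m-1)}$ and $Q_r=V$. Let the components of $F(\om,b)$ in $Q_{N+2}$ and $Q_r$ be
\[
\bigl(\om+b,\ (\om^ib^j)_{i\ne j}\bigr)\qquad\text{and}\qquad v_0+\sum_{i=1}^m\om^i(v_i+v_0),
\]
where superscripts denote coordinates. The first vanishes exactly when $b=\om$ and $\om$ has at most one non-zero coordinate. The second is then $v_0$ if $\om=0$, and is $v_i$ if $\om$ is the $i^{\text{th}}$ basis vector.
\end{proof}

\section{The length and the object \texorpdfstring{$Y_s$}{Ys} are both needed}\label{se:optimal}

The unrestricted formula of \cite[Theorem 6.1]{CF} uses an $(r+1)$-fold bracket involving $Y_{s+1}$, while Theorem~\ref{th:main} uses one involving $Y_s$. For $s=0$, the latter is just $Y$. For $s\ge1$, we show that one can neither shorten the bracket nor pass to earlier terms of the resolution at the same length. We make no claim about longer brackets.

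Given an object $X$ and an Adams resolution, let $\cC_m$ be the full subcategory of finite sums of suspensions of $X$, of $Y_0,\ldots,Y_m$, and of the objects $I_j$.

\begin{thm}\label{th:optimal}
Let $r\ge2$ and $s\ge1$. There are triangulated categories $\cT_0$ and $\cT_1$, each with a stable injective class, an Adams resolution and a map $x\colon X\to I_s$, and there is an additive isomorphism between their subcategories $\cC_s$, with the following properties. The isomorphism commutes with $\Si$, and matches $x$ and all parts of the resolutions lying in $\cC_s$. Moreover:
\begin{enumerate}
\item it preserves all Toda brackets of length at most $r$ of maps in $\cC_s$;
\item it preserves all Toda brackets of length $r+1$ of maps in $\cC_{s-1}$;
\item $d_r[x]=\{0\}$ in $\cT_0$, whereas $d_r[x]=\{z\}$ with $z\ne0$ in $\cT_1$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\lambda\in\F_2$, let $\cT_\lambda$ be given by the construction of Appendix~\ref{se:examples} with $N=r-1$, $L=s+r$, and
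\[
U=\F_2\om,\quad P=P_s=\F_2x,\quad Q=Q_{s+r}=\F_2z,\quad\alpha(x)=\lambda z,\quad\beta(\om,x)=z.
\]
Thus $\om x=z$, and the only operation that depends on $\lambda$ is
\begin{equation}\label{eq:exceptional}
m_{r+1}(d,\ldots,d,x)=\lambda z.
\end{equation}
The tower on $I_s,\ldots,I_{s+r}$ whose matrix has only the entries $d$ satisfies $0\in\Phi_W(p_s)$ and $\Phi_W(x)=\{\lambda z\}$. So (3) follows from Theorem~\ref{th:main}(1).

The twisting matrices of $Y_0,\ldots,Y_s$ involve only $Y,I_0,\ldots,I_{s-1}$, none of which occurs in \eqref{eq:exceptional}. Hence, on objects of $\cC_s$, the operation $\tilde m_n$ is independent of $\lambda$ for $n\ne r+1$. The cases $n=1,2$ give the isomorphism of subcategories. By Lemmas~\ref{le:union} and~\ref{le:systems}, a bracket of length at most $r$ involves only $\tilde m_1,\ldots,\tilde m_r$. This proves (1).

For (2), consider maps $f\colon X'\to K_0$ and $\te_j\colon K_{j-1}\to\Si K_j$ in $\cC_{s-1}$, for $1\le j\le r$. The allowed pairs $(D,c)$ in Lemma~\ref{le:systems} do not depend on $\lambda$. So we may assume that both brackets are non-empty, and in particular that consecutive composites vanish. Write the maps as matrices, and extract the following matrices of coefficients:
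\begin{itemize}
\item $\xi$, $\eta$ and $\rho$, the coefficients in $f$ of $x\colon X\to I_s$, of $d\colon I_{s-1}\to I_s$, and of $1_{I_s}$;
\item $\Delta_j$, the coefficients in $\te_j$ of $d\colon I_{s+j-1}\to I_{s+j}$;
\item $\sigma$, the coefficients in $\te_r$ of $1_{I_{s+r-1}}$.
\end{itemize}

Brackets are natural under isomorphisms of diagrams, so we may first simplify the maps. By row and column operations, $f$ becomes the direct sum of an identity map and a map with no entry $1_{I_s}$. Since $\te_1f=0$, the map $\te_1$ vanishes on the first summand, and hence $\Delta_1\rho=0$. Treating $\te_r$ and its entries $1_{I_{s+r-1}}$ in the same way gives $\sigma\Delta_{r-1}=0$. The first change uses automorphisms of $X'$ and $K_0$, and the second uses automorphisms of $K_{r-1}$ and $K_r$. As $r\ge2$, we can make both.

In \eqref{eq:value}, the operation $\tilde m_{r+1}$ occurs only with arguments representing $\te_r,\ldots,\te_1,f$. It follows that the bracket in $\cT_1$ is the translate of the bracket in $\cT_0$ by
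\[
\mu=\Delta_r\cdots\Delta_1\xi\cdot z.
\]
Define $\phi\colon K_0\to\Si K_r$ and $\psi\colon X'\to K_{r-1}$ by
\[
\phi=\Delta_r\cdots\Delta_1\cdot\om,\qquad\psi=\Delta_{r-1}\cdots\Delta_1\eta\cdot\om.
\]
Here $\phi$ goes from the copies of $I_s$ to those of $I_{s+r}$, and $\psi$ goes from the copies of $I_{s-1}$ to those of $I_{s+r-1}$. All their other entries are zero.

The entries of $f$ with target $I_s$ are multiples of $x$, $d$, $1$, $\om$, $\om d$, or $\om p_l$ with $l<s$. This is where we use that $Y_s$ is excluded. The last three are killed by $\om$, so
\[
\phi f=\Delta_r\cdots\Delta_1(\xi\cdot z+\eta\cdot\om d+\rho\cdot\om)=\mu+\Delta_r\cdots\Delta_1\eta\cdot\om d.
\]
The entries of $\te_r$ with source $I_{s+r-1}$ are multiples of $d$ or $1$, so
\[
\te_r\psi=\Delta_r\cdots\Delta_1\eta\cdot\om d+\sigma\Delta_{r-1}\cdots\Delta_1\eta\cdot\om=\Delta_r\cdots\Delta_1\eta\cdot\om d.
\]
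Thus $\mu=\phi f+\te_r\psi$. By Lemma~\ref{le:translate}, translation by $\mu$ preserves the bracket, which proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
J.~F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. (2) \textbf{72} (1960), 20--104.

\bibitem{BB}
H.-J. Baues and D.~Blanc, \emph{Higher order derived functors and the Adams spectral sequence}, J. Pure Appl. Algebra \textbf{219} (2015), 199--239.

\bibitem{BJ}
H.-J. Baues and M.~Jibladze, \emph{Secondary derived functors and the Adams spectral sequence}, Topology \textbf{45} (2006), 295--324.

\bibitem{BKS}
D.~Benson, H.~Krause, and S.~Schwede, \emph{Realizability of modules over Tate cohomology}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3621--3668.

\bibitem{Bousfield}
A.~K. Bousfield, \emph{On the homotopy theory of $K$-local spectra at an odd prime}, Amer. J. Math. \textbf{107} (1985), 895--932.

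\bibitem{Christensen}
J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem{CF}
J.~D. Christensen and M.~Frankland, \emph{Higher Toda brackets and the Adams spectral sequence in triangulated categories}, Algebr. Geom. Topol. \textbf{17} (2017), 2687--2735.

\bibitem{JM}
G.~Jasso and F.~Muro, \emph{The derived Auslander--Iyama correspondence}, with an appendix by B.~Keller, arXiv:2208.14413.

\bibitem{Maunder}
C.~R.~F. Maunder, \emph{On the differentials in the Adams spectral sequence}, Proc. Cambridge Philos. Soc. \textbf{60} (1964), 409--420.

\bibitem{MR}
F.~Muro and O.~Ravent\'os, \emph{Transfinite Adams representability}, Adv. Math. \textbf{292} (2016), 111--180.

\bibitem{OS}
C.~Ogle and A.~Salch, \emph{Totalization of simplicial homotopy types}, arXiv:1205.0484.

\bibitem{Sagave}
S.~Sagave, \emph{Universal Toda brackets of ring spectra}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2767--2808.

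\bibitem{Seidel}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, Z\"urich, 2008.

\bibitem{Wuthrich}
S.~W\"uthrich, \emph{$I$-adic towers in topology}, Algebr. Geom. Topol. \textbf{5} (2005), 1589--1635.

\end{thebibliography}

\end{document}
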